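\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\kz}{|\bm 0\rangle}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cH}{\mathcal H}
\newcommand{\tH}{\widetilde H}
\newcommand{\sX}{\mathsf X}
\newcommand{\sZ}{\mathsf Z}

\begin{document}
\title{Optimal lifetime of metastable states in many-body quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yin, Surace and Lucas call a many-body state metastable if every excitation of diameter at most $R$ costs energy at least $\Delta$, and they proved stretched-exponential lower bounds on its lifetime. We find the optimal bounds. For exponentially decaying interactions in any dimension $d$, every metastable product state has a quasi-local dressing whose local observables are frozen for a time $\exp[\Omega(R)]$. Translation invariance is not needed. Every metastable eigenstate, however entangled, survives a perturbation of local strength $\epsilon$ for a time $\exp[\Omega(\min(R,(\Delta/\epsilon)^{1/d}))]$. Explicit models saturate both bounds. We also show that the prethermal law $\exp[\Omega(\Delta/\epsilon)]$, known for commuting Hamiltonians, fails for non-commuting ones even when all interactions have finite range. For finite-range models with a product state, the best power of $\Delta/\epsilon$ lies between $1/2$ and $2/3$ in every dimension $d\ge2$. The lower bounds come from gluing together nonperturbative solutions on finite patches.
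\end{abstract}

\tableofcontents

\section{Introduction}

A false vacuum decays by tunneling through a barrier that no small excitation can cross \cite{coleman}. For a single particle, the tunneling time is exponential in the width of the barrier. One expects the same of a many-body system, with the width replaced by the size of the smallest droplet that can be created at no energy cost. In this paper we prove this expectation for lattice models, without a semiclassical limit or a solvable starting point.

\subsection{The lifetime of a metastable state}

Yin, Surace and Lucas \cite{YSL} made the question precise. They call a state $(\Delta,R)$-metastable if each operator of diameter at most $R$ either stabilizes it or raises its energy by $\Delta$. Its lifetime $t_*$ is the time for which local observables stay frozen in a locally rotated, or dressed, copy of the state.

Their main theorem \cite[Theorem 9]{YSL} treats a metastable product eigenstate of $H_0$ under a perturbation of local strength $\epsilon$. For any $\alpha<1$ it gives
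\begin{equation}\label{eq:old}
\ln t_*\gtrsim \frac{R^\alpha}{\ln R}\quad\text{for very small }\epsilon,\qquad
\ln t_*\gtrsim\Big(\frac\Delta\epsilon\Big)^{\frac{2\alpha-1}{2d-1}}\quad\text{for larger }\epsilon .
\end{equation}
They extend this to entangled eigenstates when $H_0$ has few-body interactions \cite[Theorem 16]{YSL}. If the state is not an eigenstate, they first split the Hamiltonian as $H_0+V$ \cite[Theorem 5]{YSL}. This step assumes translation invariance and shrinks $R$ to about $\sqrt R$, a loss which they exhibit in an example. The resulting lifetime is $\exp(R^a)$ with $a<1/2$.

\subsection{Prethermalization of gapped systems}

A unique gapped ground state is metastable with $R=\infty$, so the problem includes prethermalization in perturbed gapped systems. If $H_0$ is commuting with integer spectrum, then $\ln t_*\gtrsim\Delta/\epsilon$ up to logarithms \cite{ADHH}; see also \cite{gallone}. For general $H_0$, almost stationary states exist to all orders in $\epsilon$ \cite{teufel,HW24}. The best quantitative bound we know of is that of Yin and Lucas \cite{YL23}, namely $\ln t_*\gtrsim(\Delta/\epsilon)^a$ for $a<1/(2d-1)$. They remark that this exponent is probably not tight.

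Longer lifetimes are known for perturbations of commuting models in which large domain walls are costly \cite[Theorem 10]{YSL}, \cite{YL26}. Those results use the extra structure, and ours do not replace them.

\subsection{Summary of our results}

For exponentially decaying interactions, we prove the following.
\begin{itemize}
\item Every $(\Delta,R)$-metastable product state has $\ln t_*\gtrsim R$ (Theorem \ref{thm:product}).
\item Every $(\Delta,R)$-metastable eigenstate, once perturbed, has $\ln t_*\gtrsim\min(R,(\Delta/\epsilon)^{1/d})$ (Theorem \ref{thm:main}). The state may be arbitrarily entangled, and $H_0$ need not be few-body.
\item Both bounds are optimal up to the constant factor (Theorem \ref{thm:sharp}).
\end{itemize}
For interactions that decay as $e^{-\kappa r^\alpha}$, the same statements hold with the right sides raised to the power $\alpha$.

Section \ref{sec:finite} turns to strictly finite-range interactions. Theorem \ref{thm:comb} gives a gapped model with $\ln t_*\lesssim(\Delta/\epsilon)^{2/3}\ln(\Delta/\epsilon)$ in each $d\ge2$. Theorem \ref{thm:half} gives, for product states, the dimension-independent exponent $1/2$ up to logarithms. We do not close the gap between these two exponents. The longer proofs are in the appendices.

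\section{Metastable states and their lifetimes}

\subsection{Formal preliminaries}

We place a finite-dimensional qudit on each vertex of a finite connected graph $\Lambda$ with distance $\mathsf d$. The set of sites within distance $r$ of $Y$ is $B(Y,r)$. We assume that, for some integer $c_d$, $|B(x,r)|\le c_d(1+r)^d$ and each ball of radius $2r$ is covered by $c_d$ balls of radius $r$. Boxes and tori in $\mathbb Z^d$ qualify.

For $\Phi=\sum_X\Phi_X$ with $\Phi_X$ supported in $X$, and for $\kappa>0$ and $0<\alpha\le1$, define
\[
\norm{\Phi}_{\kappa,\alpha}=\max_x\sum_{X\ni x}e^{\kappa(\diam X)^\alpha}\norm{\Phi_X}.
\]
Hamiltonians have Hermitian terms, and $h$ is a bound on this norm. The letters $C,c$ denote positive constants that depend only on $d,c_d,\kappa,\alpha$ and $h/\Delta$, and may change from line to line. They do not depend on $|\Lambda|$ or on the qudit dimension.

Let $\tau_t(O)=e^{itH}Oe^{-itH}$, and let $\tau^Z_t$ be the evolution generated by the terms of $H$ contained in $Z$. We use the Lieb--Robinson bound \cite{LR} in the following form. If $\norm H_{\kappa,\alpha}\le h$, there are $v,\mu>0$, depending only on $d,c_d,\kappa,\alpha,h$, such that for $O$ supported in $Y\subset Z$,
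\begin{equation}\label{eq:LR}
\norm{\tau_t(O)-\tau^Z_t(O)}\le C|Y|\,\norm O\,e^{v|t|-\mu\,\mathsf d(Y,Z^{\rm c})^\alpha}.
\end{equation}
This is \cite[Theorem 3.4]{NSY} with decay function $F(r)=(1+r)^{-d-2}e^{-\kappa r^\alpha/2}$.

\subsection{Metastability}

\begin{defn}[\cite{YSL}]
Let $\psi_0$ be a unit vector and $E_0=\av{\psi_0|H|\psi_0}$. The pair $(H,\psi_0)$ is $(\Delta,R)$-metastable if, for every Hermitian $O$ supported in a connected set of diameter at most $R$, the vector $\phi=(O-\av O_{\psi_0})\psi_0$ obeys
\begin{equation}\label{eq:meta}
\av{\phi|H-E_0|\phi}\ge\Delta\norm\phi^2 .
\end{equation}
\end{defn}

We write product states as $\kz$. Let $n_x=1-|0\rangle\langle0|_x$, and call a site flipped if $n_x=1$. Let $\cH_S$ be the subspace with no flipped site outside $S$. Taking $O=|\phi\rangle\langle\bm 0|_S+\text{H.c.}$ shows that $\kz$ is metastable exactly when \eqref{eq:meta} holds for all $\phi\in\cH_S$ orthogonal to $\kz$, for each connected $S$ with $\diam S\le R$. States prepared from $\kz$ by a finite-depth circuit reduce to this case by a change of frame.

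\subsection{Long lifetime from small leakage}

The next definition adapts the local diagonalizability of \cite{YSL}.

\begin{defn}
A unitary $U$ is a dressing of $(H,\psi_0)$ with range $r$ and leakage $v_*$ if two conditions hold. First, $U^\dagger OU$ is supported in $B(Y,r)$ whenever $O$ is supported in $Y$. Second,
\[
U^\dagger HU=H_*+\sum_YV_{*,Y},\qquad H_*\psi_0=E_*\psi_0,\qquad\max_x\sum_{Y\ni x}\norm{V_{*,Y}\psi_0}\le v_*,
\]
where all terms are Hermitian and $V_{*,Y}$ is supported in $Y$.
\end{defn}

If $\psi_0=\kz$, let $P_Y=|\bm 0\rangle\langle\bm 0|_Y$ and move each $(1-P_Y)V_{*,Y}(1-P_Y)$ into $H_*$. Then $\max_x\sum_{Y\ni x}\norm{V_{*,Y}}\le3v_*$ in operator norm, which is the form used in \cite[Theorem 9]{YSL}.

As in \cite{YL23,YSL}, small leakage implies a long lifetime.

\begin{prop}\label{prop:life}
Let $\norm H_{\kappa,\alpha}\le h$, and let $U$ be a dressing with range $r$ and leakage $v_*$. For $O$ supported in $Y$,
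\[
\big|\av{\tau_t(O)}_{U\psi_0}-\av O_{U\psi_0}\big|\le C(1+r)^d\,|Y|^2\norm O\;v_*|t|\,(1+\Delta|t|)^{d/\alpha}.
\]
\end{prop}

\begin{proof}
Let $Q$ be supported in $Z$. The term $H_*$ does not contribute to $\av{[H,Q]}_{U\psi_0}$, and neither do the $V_{*,Y'}$ with $Y'$ disjoint from $B(Z,r)$. Hence $|\av{[H,Q]}_{U\psi_0}|\le2v_*|B(Z,r)|\norm Q$.

For $|t'|\le|t|$, put $Q_j=\tau^{B(Y,j)}_{t'}(O)$ and $j_0=\lceil(2v|t|/\mu)^{1/\alpha}\rceil$. Then $\tau_{t'}(O)=Q_{j_0}+\sum_{j>j_0}(Q_j-Q_{j-1})$, and \eqref{eq:LR} bounds the $j$th difference by $C|Y|\norm Oe^{-\mu j^\alpha/2}$. Apply the commutator bound to each piece, sum over $j$, and integrate over $t'$.
\end{proof}

\section{Exponentially slow decay of metastable states}

We say that $U$ has generator $A(s)$ if $U=U_1$, where $U_0=I$ and $\partial_sU_s=A(s)U_s$, with $A(s)$ anti-Hermitian and piecewise continuous.

\subsection{Metastable product states}

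\begin{thm}\label{thm:product}
Let $\norm H_{\kappa,\alpha}\le h$, and let $(H,\kz)$ be $(\Delta,R)$-metastable. There is a dressing $U$ of range at most $R$ with
\[
v_*\le C\Delta\,e^{-cR^\alpha}.
\]
Its generator obeys $\norm{A(s)}_{1,\beta}\le C_\beta$ for every $\beta<\alpha$. In the state $U\kz$, each ball of radius $cR$ has no flipped site with probability at least $\frac12-Ce^{-cR^\alpha}$, and its mean number of flipped sites is at most $C\ln^{d/\alpha}(2+R)$.
\end{thm}

The last sentence shows that the long-lived state is close to $\kz$. In particular, it is not simply the true ground state.

\subsection{Perturbed metastable eigenstates}

\begin{thm}\label{thm:main}
Let $\norm{H_0}_{\kappa,\alpha}\le h$, and let $\psi_0$ be any eigenvector of $H_0$ such that $(H_0,\psi_0)$ is $(\Delta,R)$-metastable. Let $\norm V_{\kappa,\alpha}\le\epsilon\le\Delta$, and put
\[
L=\min\big(R,(\Delta/\epsilon)^{1/d}\big).
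\]
Then $(H_0+V,\psi_0)$ has a dressing of range at most $L$ with
\[
v_*\le C\epsilon\,e^{-cL^\alpha}.
\]
Its generator obeys $\norm{A(s)}_{1,\beta}\le C_\beta\,\epsilon/\Delta$ for every $\beta<\alpha$.
\end{thm}

By Proposition \ref{prop:life}, the two theorems give $\Delta t_*\ge c\,e^{cR^\alpha}$ and $\Delta t_*\ge c\,e^{cL^\alpha}$. Compared with \eqref{eq:old}, the logarithm is gone and $\alpha=1$ is allowed. The exponent $(2\alpha-1)/(2d-1)$ is replaced by $\alpha/d$, which is larger for every $\alpha<1$.

Our setting differs from that of \cite{YSL} in three technical respects. We add the covering condition on the graph. We assume that the terms of $H_0$ decay, which is their standing assumption, whereas their Theorem 9 uses only bounded local strength and a Lieb--Robinson bound. Finally, when $\alpha<1$, they control the generator at $\beta=\alpha$ itself.

\subsection{Idea of the proof}

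The bounds \eqref{eq:old} come from a long sequence of Schrieffer--Wolff transformations, each of which loses some locality. We instead introduce a parameter $\theta_x\in[0,1]$ at each site, and a family $H_\theta$ such that $\psi_0$ is an eigenvector at $\theta=\bm 0$ and $H_{\bm 1}$ is the Hamiltonian of interest.

For Theorem \ref{thm:main}, $\theta_x$ switches on the perturbation near $x$. For Theorem \ref{thm:product}, $1-\theta_x$ is the strength with which $H$ is dephased at $x$. Dephasing averages $H$ over sign flips that fix $\kz$, so it preserves \eqref{eq:meta} with the same $\Delta$ and $R$. This is how we avoid the loss $R\to\sqrt R$.

If $\theta$ is supported in one patch of radius $cL$ (or $cR$), the state is protected by a gap, and quasi-adiabatic continuation \cite{HW05,BMNS} can follow it. A Gaussian filter makes the error exponentially small, as in \cite{DS,BDFW}. To treat the whole lattice, we color it with a bounded number of colors and switch on one color at a time. Similar parallel schemes are used to prepare tensor network and Gibbs states \cite{GMC,BK}. The result is a constant-depth circuit of large gates.

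There is no global gap along this path, and none is needed. The leakage near $x$ depends only on the gates in the backward light cone of $x$, and these all lie in a single patch.

\section{Models that saturate the bounds}\label{sec:sharp}

In our examples $\Delta=1$, and $\Lambda$ is a large box in $\mathbb Z^d$ with one qubit per site and Pauli operators $\sX_x,\mathsf Y_x,\sZ_x$. Each model lives on a region of $\Lambda$. Every other site carries the decoupled term $2n_x$ in $H_0$. A state \emph{decays by time} $t_0$ if $\av{\tau_t(n_x)}-\av{n_x}\ge1/4$ for some $x$ and some $0\le t\le t_0$.

\begin{thm}\label{thm:sharp}
Fix $d,\kappa,\alpha$. For every integer $R\ge1$ and every $\epsilon\le1/100$, there are models satisfying the hypotheses of Theorem \ref{thm:main}, with $\psi_0=\kz$ and $h$ independent of $R$ and $\epsilon$, of each of the following kinds.
\begin{enumerate}
\item[(a)] The pair $(H_0+V,\kz)$ is also $(1,R)$-metastable, and every state with $\max_x\av{n_x}\le1/4$ decays by time $\epsilon^{-1}e^{CR^\alpha}$.
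\item[(b)] The same holds with time $\epsilon^{-2}e^{CR}$, and all terms have diameter at most $2$.
\item[(c)] The state $\kz$ is the unique ground state of $H_0$, with gap at least $1$, and every state with $\max_x\av{n_x}\le c\epsilon$ decays by time $\exp(C\epsilon^{-\alpha/d})$.
\end{enumerate}
\end{thm}

If $U$ has a generator of local norm at most $a$, then $\norm{n_xU\kz}\le\norm{[n_x,U]}\le2a$. So the theorem applies to every dressing with $a\le c\sqrt\epsilon$, a class much larger than the one in Theorem \ref{thm:main}. Using (a) when $R\le\epsilon^{-1/d}$ and (c) otherwise shows that the exponent $L^\alpha$ is optimal. Part (a) does the same for Theorem \ref{thm:product}.

\begin{proof}
(a) On a straight segment of $R+2$ sites, let $H_0=\sum_{x\sim y}(n_x-n_y)^2$ and $V=\lambda\prod_x\sX_x$, with $\lambda=\epsilon e^{-\kappa(R+1)^\alpha}$. A set $S$ of diameter at most $R$ misses a site of the segment. So every nonzero configuration in $\cH_S$ has energy at least $1$, and $V$ has no matrix elements within $\cH_S$. This gives both metastability claims. Since $V$ commutes with $H_0$, we have $\tau_t(n_x)=1-n_x$ on the segment at $t=\pi/2\lambda$.

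(b) We use the splitting of edge Majorana modes \cite{kitaev}. On a segment of $k=R+2$ sites, with $\delta=1/100$, let
\[
H_0=-\sum_{x=1}^{k-1}\sZ_x\sZ_{x+1}-\delta\sum_{x=2}^{k-1}\sX_x(1-\sZ_{x-1}\sZ_{x+1}),\qquad V=-\epsilon(\sX_1+\sX_k).
\]
Then $\kz$ is an eigenvector of $H_0$, and $H_0-E_0$ is at least $2-4\delta$ times the number of domain walls. Since $\norm V\le2\delta$, both metastability claims follow as in (a).

Put $a_x=(\prod_{y<x}\sX_y)\sZ_x$ and $a'_x=(\prod_{y<x}\sX_y)\mathsf Y_x$. Then $H_0+V=i\sum M_{xy}a'_xa_y$, where $M$ is upper triangular, with diagonal $(\epsilon,\delta,\dots,\delta,\epsilon)$, $M_{x,x+1}=-1$ and $M_{x,x+2}=\delta$. Thus $M$ is within $2\delta$ of a shift matrix with kernel $e_1$. Its smallest singular value $s$ obeys
\[
2\delta\ge s\ge\frac{|\det M|}{\norm M^{k-1}}\ge\frac{\epsilon^2\delta^{k-2}}{(1+2\delta)^{k-1}},
\]
and the corresponding right singular vector $u$ can be chosen with $\norm{u-e_1}\le6\delta$. The operator $\sum_yu_ya_y$ rotates at frequency $2s$, so it changes sign at $t=\pi/2s$. A real combination of the $a_y$ has operator norm equal to the length of its coefficient vector, and $a_1=\sZ_1$. Hence $\norm{\tau_t(\sZ_1)+\sZ_1}\le12\delta$, which gives the decay.

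(c) Take a cube of side $b=\lceil(2/\epsilon)^{1/d}\rceil$ and a site $o$ in it. With sums and products over the cube, let
\[
H_0=n_o+\sum_{x\sim y}(n_x-n_y)^2,\qquad V=-b^{-d}\sum_xn_x+\lambda\prod_x\sX_x,\qquad\lambda=\tfrac\epsilon2e^{-\kappa(db)^\alpha}.
\]
The empty cube and the fully flipped cube both have diagonal energy zero. They span an invariant subspace and are exchanged at $t=\pi/2\lambda$. If $\av{n_x}\le c\epsilon$ for all $x$, the cube starts empty with probability at least $1-c\epsilon b^d$, which exceeds $0.9$ for small $c$.
\end{proof}

\section{Finite-range interactions}\label{sec:finite}

Model (b) shows that the dependence on $R$ is optimal even for finite range. Model (c), however, uses the tails of the interaction. One might hope that finite range restores the law $\ln t_*\gtrsim\Delta/\epsilon$ of the commuting case. It does not.

\begin{thm}\label{thm:comb}
Let $d\ge2$. For every small $\epsilon$ there is a model with all terms of diameter at most $2$ and bounded $h$, in which $\kz$ is the unique ground state of $H_0$, the gap is at least $1$, $\norm V_{\kappa,1}\le\epsilon$, and every state with $\max_x\av{n_x}\le c\epsilon$ decays by time
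\[
\exp\big[C\epsilon^{-2/3}\ln(1/\epsilon)\big].
\]
\end{thm}

The model is a comb with $b^2$ teeth of length $b$. A droplet pays one unit of energy at the root and grows along all teeth in parallel. It reaches a volume $b^3\sim1/\epsilon$ in an imaginary time of only $b^2$.

In the other direction, finite range does improve on the exponent $1/d$ in high dimensions.

\begin{thm}\label{thm:half}
In Theorem \ref{thm:main}, suppose that $d\ge3$, $\psi_0=\kz$, $\epsilon\le c\Delta$, and all terms of $H_0$ and $V$ have diameter at most $r_0$. Put
\[
L'=\min\big(R,\;(\Delta/\epsilon)^{1/2}\ln^{-3d/2}(\Delta/\epsilon)\big).
\]
Then there is a dressing $U$ of range at most $L'$, with $v_*\le C\Delta e^{-cL'}$ and $\av{n_x}_{U\kz}\le C(\epsilon/\Delta)^2$ for all $x$. Here the constants also depend on $r_0$.
\end{thm}

A resonance needs about $\Delta/\epsilon$ flipped sites, whatever its shape. A Chebyshev polynomial shows that the dressed state reaches that number only with amplitude about $e^{-\sqrt{\Delta/\epsilon}}$. The same square root appears in \cite{AKLV,KAAV}. Both theorems are proved in Appendix \ref{app:finite}.

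\section{Conclusion}

We have shown that a local energy barrier of radius $R$ protects a product state for a time exponential in $R$, and that a perturbed metastable eigenstate lives for a time exponential in $\min(R,(\Delta/\epsilon)^{1/d})$. Both statements are optimal for exponentially decaying interactions.

Two questions remain. The first is the exact power of $\Delta/\epsilon$ for finite-range interactions in $d\ge2$. For product states we have located it in $[1/2,2/3]$, and for entangled eigenstates in $[1/d,2/3]$. The second concerns states that are both long-range entangled and not eigenstates of a nearby Hamiltonian. Our dephasing path has no evident analogue for them, and we prove nothing in that case.

\appendix

\section{Gluing spectral flows on patches}\label{app:glue}

In the appendices we set $\Delta=1$. We fix a large even integer $\ell$. The symbol $\eta$ stands for any quantity bounded by $Ce^{-c\ell^\alpha}$, so it absorbs powers of $\ell$.

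\subsection{Local families and filters}

A \emph{local family} is a Hamiltonian $H_\theta=\sum_XH_X(\theta)$, $\theta\in[0,1]^\Lambda$, in which $H_X(\theta)$ is a smooth function of $(\theta_x)_{x\in X}$ only. With $\partial_x=\partial/\partial\theta_x$, we require for all $\theta$ and $x$ that
\[
\norm{H_\theta}_{\kappa,\alpha}\le h+1,\qquad\sum_{X\ni x}e^{\kappa(\diam X)^\alpha}\norm{\partial_xH_X(\theta)}\le g\le h+1 .
\]
For $0\le r\le\infty$, let $H^{x,r}=\sum_{X\subset B(x,r)}H_X(\theta)$ and
\[
J_{x,r}(t)=e^{itH^{x,r}}(\partial_xH^{x,r})e^{-itH^{x,r}} .
\]
The terms of $\partial_xH_\theta$ not contained in $B(x,r/2)$ have total norm at most $ge^{-\kappa(r/2)^\alpha}$. Applying \eqref{eq:LR} to the other terms, and decreasing $\mu$, gives
\begin{equation}\label{eq:J}
\norm{J_{x,r}(t)-J_{x,\infty}(t)}\le g\min\big(2,\;Ce^{v|t|-\mu r^\alpha}\big).
\end{equation}
Put $T=\mu(\ell/2)^\alpha/8v$. The right side of \eqref{eq:J} is $g\eta$ whenever $r\ge\ell/2$ and $|t|\le4T$.

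Write $\hat f(\omega)=\int f(t)e^{i\omega t}dt$. By \cite[Lemma 2.3]{BMNS}, there is an even function $w_*\ge0$ with integral $1$, such that $\hat w_*$ vanishes outside $[-\frac1{16},\frac1{16}]$ and $w_*(t)\le C_\gamma e^{-|t|^\gamma}$ for every $\gamma<1$. Define
\[
w(t)=\frac{w_*(t)e^{-t^2/4T}}{\int w_*(t')e^{-t'^2/4T}dt'},\qquad W(t)=\operatorname{sgn}(t)\int_{|t|}^\infty w(t')\,dt' .
\]
The denominator is bounded below for $T\ge1$. Hence $w+|W|$ is bounded both by $C_\gamma e^{-|t|^\gamma}$ and by $Ce^{-t^2/4T}$, uniformly in $T$. Up to normalization, $\hat w$ is the convolution of $\hat w_*$ with the density $\sqrt{T/\pi}\,e^{-T\omega^2}$. These facts and an integration by parts give
\begin{equation}\label{eq:filter}
\int_{|t|>T}(w+|W|)\,dt\le\eta,\qquad\sup_{|\omega|\ge1/8}|\hat w(\omega)|\le\eta,\qquad\omega\hat W(\omega)=i\big(1-\hat w(\omega)\big).
\end{equation}

Define the Hermitian operators
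\[
K_{x,r}=\int W(t)J_{x,r}(t)\,dt,\qquad D_{x,r}=\int w(t)J_{x,r}(t)\,dt .
\]
Both have norm at most $Cg$, are supported in $B(x,r)$, and depend only on $\theta$ in $B(x,r)$. In an eigenbasis of $H^{x,r}$, the last identity in \eqref{eq:filter} reads
\begin{equation}\label{eq:KD}
\partial_xH^{x,r}+i[H^{x,r},K_{x,r}]=D_{x,r}.
\end{equation}
Splitting the time integrals at $|t|=T$ and using \eqref{eq:J} gives
\begin{equation}\label{eq:trunc}
\norm{K_{x,r}-K_{x,\infty}}+\norm{D_{x,r}-D_{x,\infty}}\le g\eta\qquad(r\ge\ell/2).
\end{equation}
Splitting instead at $|t|=\mu r^\alpha/2v$ gives, for every $r$ and uniformly in $\ell$,
\begin{equation}\label{eq:tail}
\norm{K_{x,r}-K_{x,\infty}}\le C_{\beta'}\,g\,e^{-r^{\beta'}}\qquad(\beta'<\alpha).
\end{equation}

\subsection{The circuit}

Choose a maximal set of \emph{centers} with pairwise distances greater than $\ell$. Assign each site to a center within distance $\ell$. By the covering condition, a ball of radius $4\ell$ contains at most $m=c_d^3$ centers. So we can color the centers with $1,\dots,m$ in such a way that centers of equal color are more than $4\ell$ apart. Each site $x$ takes the color $j(x)$ of its center. Put $\rho=(4m+1)\ell$.

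For $S\subset\Lambda$, define a path $\theta^S(s)$, $0\le s\le1$, as follows. If $x\notin S$, then $\theta^S_x=0$. If $x\in S$, then $\theta^S_x$ rises linearly from $0$ to $1$ during $(j(x)-1)/m\le s\le j(x)/m$, and is constant otherwise. Let $U^S_s$ have generator
\[
A^S(s)=i\sum_x\dot\theta^S_x(s)\,K_{x,\ell}\big(\theta^S(s)\big).
\]
We omit the superscript when $S=\Lambda$.

During the interval of one color, the generator is a sum of operators on the disjoint balls $B(p,2\ell)$, where $p$ runs over the centers of that color. Each of these operators depends on $S$ only through $S\cap B(p,2\ell)$. Thus $U^S_s$ is a circuit with at most $m$ layers.

Conjugating an operator supported in $Y$ by one layer involves only the gates that meet $Y$, and these lie inside $B(Y,4\ell)$. By induction over the layers, $U^S_s$ has range $4m\ell$. The same induction shows that, for $O$ supported in $B(x,\ell)$,
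\begin{equation}\label{eq:cone}
U_s^\dagger OU_s=(U^S_s)^\dagger OU^S_s\qquad\text{when }S=B(x,\rho).
\end{equation}
Finally, write $K_{x,\ell}$ as a telescoping sum over radii and use \eqref{eq:tail} with $\beta<\beta'<\alpha$. This gives
\begin{equation}\label{eq:gen}
\norm{A(s)}_{1,\beta}\le C_\beta\,g\qquad(\beta<\alpha).
\end{equation}

\subsection{From patches to the whole lattice}

Let $\psi_0$ be an eigenvector of $H_{\bm 0}$. Call a set $S$ \emph{good} if there is a smooth family of unit vectors $\psi_\theta$, defined for $\theta$ supported in $S$ and equal to $\psi_0$ at $\theta=\bm 0$, such that for all $y\in S$
\begin{equation}\label{eq:good}
\norm{(1-P_\theta)\partial_y\psi_\theta-iK_{y,\infty}\psi_\theta}\le g\eta,\qquad\norm{(1-P_\theta)D_{y,\infty}\psi_\theta}\le g\eta .
\end{equation}
Here $P_\theta=|\psi_\theta\rangle\langle\psi_\theta|$.

\begin{prop}\label{prop:glue}
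(i) If $S$ is good, then $U^S_s\psi_0$ is within $|S|g\eta$ of $\psi_{\theta^S(s)}$, up to a phase.

(ii) If every ball of radius $\rho$ is good, then $U=U_1$ is a dressing of $(H_{\bm 1},\psi_0)$ with range $4m\ell$ and leakage $g\eta$.
\end{prop}

\begin{proof}
(i) Choose phases along the path so that $\psi(s)=\psi_{\theta^S(s)}$ obeys $\av{\psi|\dot\psi}=0$. By \eqref{eq:good} and \eqref{eq:trunc},
\[
\norm{\dot\psi-A^S\psi}\le g\eta\sum_{y\in S}\dot\theta^S_y .
\]
Integrate the derivative of $(U^S_s)^\dagger\psi(s)$.

(ii) Differentiate $U_s^\dagger H_{\theta(s)}U_s$ and use \eqref{eq:KD}. We obtain the exact identity
\begin{equation}\label{eq:decomp}
U^\dagger H_{\bm 1}U=H_{\bm 0}+\sum_x\int_0^1ds\;\dot\theta_x\,U_s^\dagger\Big(D_{x,\ell}+\sum_{X\not\subset B(x,\ell)}\Xi_{x,X}\Big)U_s,
\end{equation}
where $\Xi_{x,X}=\partial_xH_X+i[H_X,K_{x,\ell}]$, and all operators are evaluated at $\theta(s)$. Note that $\dot\theta_x\ge0$ and $\int\dot\theta_x\,ds=1$.

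\emph{The terms $D_{x,\ell}$.} Let $S=B(x,\rho)$. The operator $D_{x,\ell}$ is the same at $\theta(s)$ and at $\theta^S(s)$. By \eqref{eq:cone}, $U_s^\dagger D_{x,\ell}U_s=(U^S_s)^\dagger D_{x,\ell}U^S_s$, and this operator is supported in $S$. By part (i), \eqref{eq:good} and \eqref{eq:trunc}, it maps $\psi_0$ to within $g\eta$ of a multiple of $\psi_0$. Subtract its expectation value, and add that constant to $H_{\bm 0}$. Each site lies in at most $C\ell^d$ of the sets $B(x,\rho)$, so these terms contribute $g\eta$ to the leakage.

\emph{The terms $\Xi_{x,X}$.} Such a term vanishes unless $X$ meets $B(x,\ell)$. There are two cases.
\begin{itemize}
\item If $X$ meets $B(x,\ell/2)$, then $\diam X>\ell/2$. We use $\norm{\Xi_{x,X}}\le\norm{\partial_xH_X}+Cg\norm{H_X}$.
\item Otherwise $\Xi_{x,X}=i[H_X,K_{x,\ell}-K_{x,\ell/2}]$, whose norm is at most $g\eta\norm{H_X}$ by \eqref{eq:trunc}.
\end{itemize}
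Summing both cases over the sets $X$ that meet $B(x,\ell)$ gives
\[
\sum_Xe^{\kappa(\diam X)^\alpha/2}\norm{\Xi_{x,X}}\le g\eta .
\]
So the terms with $\diam X=j$ have total norm at most $g\eta\,e^{-\kappa j^\alpha/2}$. After conjugation by $U_s$, they are supported in $B(x,\rho+j)$. Their contribution to the leakage is at most $\sum_jc_d(1+\rho+j)^dg\eta\,e^{-\kappa j^\alpha/2}$, which is again $g\eta$.
\end{proof}

We will verify \eqref{eq:good} by comparison with a family that has a true gap.

\begin{lem}\label{lem:gap}
Let $\tH_\theta$ be a smooth Hermitian family with $\norm{\partial_y\tH_\theta}\le g$. Suppose it has a continuous simple eigenvalue $E_\theta$, at distance at least $1/8$ from the rest of the spectrum, with smooth unit eigenvector $\psi_\theta$. Then \eqref{eq:good} holds if $K_{y,\infty}\psi_\theta$ and $D_{y,\infty}\psi_\theta$ are replaced by
\[
\hat W(\tH_\theta-E_\theta)\,(\partial_y\tH_\theta)\psi_\theta\qquad\text{and}\qquad\hat w(\tH_\theta-E_\theta)\,(\partial_y\tH_\theta)\psi_\theta .
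\]
\end{lem}

\begin{proof}
First-order perturbation theory gives $(1-P_\theta)\partial_y\psi_\theta=-(\tH_\theta-E_\theta)^{-1}(1-P_\theta)(\partial_y\tH_\theta)\psi_\theta$. Now use $\hat W(0)=0$ and \eqref{eq:filter}.
\end{proof}

\section{Proofs of Theorems \ref{thm:product} and \ref{thm:main}}\label{app:main}

We subtract a constant so that $E_0=0$. If $R$ (respectively $L$) is below a fixed constant, then $U=I$ suffices. So we may assume that it is large.

\subsection{Proof of Theorem \ref{thm:product}}\label{app:product}

\emph{The family.} Let $\xi\subset\Lambda$ be a random set that contains each $x$ independently with probability $(1-\theta_x)/2$. Define
\[
Z_\xi=\prod_{x\in\xi}(1-2n_x),\qquad H_X(\theta)=\mathbb E\,[Z_\xi H_XZ_\xi].
\]
This is multilinear in $(\theta_x)_{x\in X}$. Both $H_X(\theta)$ and $\partial_xH_X(\theta)$ have norm at most $\norm{H_X}$. So we have a local family with $g=h$ and $H_{\bm 1}=H$. If $\theta_x=0$, then $H_\theta$ commutes with $n_x$. In particular, $\kz$ is an eigenvector of $H_{\bm 0}$.

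\emph{Good sets.} Let $S$ be a ball of radius at most $R/2$, and let $\theta$ be supported in $S$. Then $H_\theta$ preserves $\cH_S$, and so does $\partial_yH_\theta$ for $y\in S$. Each $Z_\xi$ preserves $\cH_S$ and fixes $\kz$. Hence $\av{\bm 0|H_\theta|\bm 0}=0$, and \eqref{eq:meta} holds for $H_\theta$ on the orthogonal complement of $\kz$ in $\cH_S$.

By eigenvalue interlacing, $\tH_\theta=H_\theta|_{\cH_S}$ has lowest eigenvalue $E_\theta\le0$ and second eigenvalue at least $1$. Write its ground state as $\psi_\theta=a\kz+\phi$ with $\phi\perp\kz$. Projecting the eigenvalue equation onto $\kz$ and onto $\phi$ gives
\[
|E_\theta|\big(|a|^2-\norm\phi^2\big)=\av{\phi|H_\theta|\phi}\ge\norm\phi^2 .
\]
Therefore $|a|^2\ge1/2$, and we fix the phase by $a>0$. Because $\cH_S$ is invariant, the two vectors in Lemma \ref{lem:gap} are exactly $K_{y,\infty}\psi_\theta$ and $D_{y,\infty}\psi_\theta$. So $S$ is good at every large scale $\ell$, with constants independent of $S$.

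Take the largest even $\ell$ with $2\rho\le R$. Proposition \ref{prop:glue} and \eqref{eq:gen} give the range, the leakage and the generator bound.

\emph{Closeness to $\kz$.} Let $S=B(x,\rho)$ and $\psi=\psi_{\theta^S(1)}$. By \eqref{eq:cone} and Proposition \ref{prop:glue}(i), the reduced states of $U\kz$ and $\psi$ on $B(x,\ell)$ differ by $\eta$. Since $|a|^2\ge1/2$, the probability bound follows.

Let $N=\sum_{y\in S}n_y$. In the state $\psi$, the event $N=0$ has probability at least $1/2$, so $\operatorname{Var}N\ge\frac12\av N^2$. Now apply Proposition \ref{prop:glue}(i) to the same $S$ at the smaller scale $\ell'\approx C(\ln R)^{1/\alpha}$. For $C$ large, $\psi$ is within $|S|^{-2}$ of a state obtained from $\kz$ by a circuit of range $4m\ell'$. Hence $\operatorname{Cov}(n_y,n_z)\le6|S|^{-2}$ when $\mathsf d(y,z)>8m\ell'$. For the other pairs we use $\operatorname{Cov}(n_y,n_z)\le\av{n_y}$. Thus
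\[
\tfrac12\av N^2\le C\ell'^d\av N+6,
\]
and so $\av N\le C(\ln R)^{d/\alpha}$. The bound transfers to $B(x,\ell)$ in the state $U\kz$, with error $\eta$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:perturb}

Choose a site $x(X)\in X$ for each $X$, and let $H_X(\theta)=H_{0,X}+\theta_{x(X)}V_X$. This is a local family with $g=\epsilon$. The operator $J_y=\partial_yH_\theta$ does not depend on $\theta$. Let $\ell$ be large and even, with
\begin{equation}\label{eq:scale}
6\rho\le R,\qquad\epsilon\,c_d(1+\rho)^d\le1/32 .
\end{equation}
The largest such $\ell$ is at least $cL$, and $4m\ell\le L$. By Proposition \ref{prop:glue} and \eqref{eq:gen}, it remains to show that each ball $S=B(z,\rho)$ is good.

Let $\Pi$ be the spectral projector of $H_0$ for the interval $(-\frac14,\frac14)$, minus $|\psi_0\rangle\langle\psi_0|$. It may have very large rank, but local operators barely reach it. The following lemma sharpens the filtering argument of \cite[Proposition 14]{YSL}.

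\begin{lem}\label{lem:window}
If $O$ is supported in $B(z,2\rho)$, then $\norm{\Pi O\psi_0}\le\eta\norm O$.
\end{lem}

\begin{proof}
We may assume that $O$ is Hermitian, $\norm O\le1$ and $\av O_{\psi_0}=0$. Let $\sigma=\mu\rho^\alpha/(2v^2+2)$ and $f(t)=(4\pi\sigma)^{-1/2}e^{-t^2/4\sigma}$. Using the dynamics of $H_0$, define
\[
O_r=\int f(t)\,\tau^{B(z,r)}_t(O)\,dt,\qquad\phi=O_\infty\psi_0=e^{-\sigma H_0^2}O\psi_0 .
\]
Since $\int f(t)e^{v|t|}dt\le2e^{v^2\sigma}$, \eqref{eq:LR} gives $\norm{O_r-O_\infty}\le C\rho^de^{v^2\sigma-\mu(r-2\rho)^\alpha}$ for $r\ge3\rho$. Also
\[
\norm{[H_0,O_{r+1}-O_r]}\le2h\,|B(z,r+1)|\,\norm{O_{r+1}-O_r}.
\]
Summing over $r\ge3\rho$, we find
\[
\norm{O_{3\rho}-O_\infty}+\norm{[H_0,O_{3\rho}-O_\infty]}\le C\rho^{2d}e^{-\sigma}\le Ce^{-\sigma/4}.
\]
Let $\phi'=(O_{3\rho}-\av{O_{3\rho}}_{\psi_0})\psi_0$. Since $H_0\psi_0=0$ and $\av{O_\infty}_{\psi_0}=0$, both $\phi-\phi'$ and $H_0(\phi-\phi')$ have norm at most $Ce^{-\sigma/4}$.

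Metastability and the Cauchy--Schwarz inequality give $\norm{\phi'}\le\norm{H_0\phi'}$. Splitting the spectrum at $|H_0|=1/2$ gives $\norm{H_0\phi}\le\frac12\norm\phi+e^{-\sigma/4}$. Together these imply $\norm\phi\le Ce^{-\sigma/4}$. Finally, $\norm{\Pi O\psi_0}\le e^{\sigma/16}\norm\phi\le\eta$.
\end{proof}

We now push the states in $\Pi$ away from zero energy. Let
\[
G=(\tfrac14-H_0)\Pi,\qquad\tH_\theta=H_\theta+G .
\]
Then $\norm G\le1/2$, and $0$ is a simple eigenvalue of $H_0+G$, at distance at least $1/4$ from the rest of its spectrum. For $\theta$ supported in $S$, \eqref{eq:scale} gives $\norm{H_\theta-H_0}\le1/32$. So $\tH_\theta$ satisfies the hypotheses of Lemma \ref{lem:gap} with $|E_\theta|\le1/32$. From $(H_0+G-E_\theta)\psi_\theta=-(H_\theta-H_0)\psi_\theta$, the component of $\psi_\theta$ orthogonal to $\psi_0$ has norm at most $1/7$. We fix the phase so that $\av{\psi_\theta|\psi_0}\ge1/2$.

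It remains to show that $G$ has almost no effect. Let $Q$ be $I$ or $J_y/\epsilon$ with $y\in S$, and let $|t|,|t'|\le2T$. Then
\[
e^{itH_\theta}Qe^{-it'H_\theta}\psi_0=\big(e^{itH_\theta}Qe^{-itH_\theta}\big)\,\Omega(t'-t)\,\psi_0,\qquad\Omega(u)=e^{-iuH_\theta}e^{iuH_0}.
\]
By \eqref{eq:J}, the operator in parentheses is within $\eta$ of an operator supported in $B(z,2\rho)$. The unitary $\Omega$ solves
\[
\partial_u\Omega=-i\,\Omega\sum_{x\in S}\theta_x\,e^{-iuH_0}J_xe^{iuH_0}.
\]
Truncate each summand to $B(x,\ell)$, using \eqref{eq:J} at $\theta=\bm 0$. This shows that, for $|u|\le4T$, $\Omega(u)$ is within $\eta$ of a unitary supported in $B(z,2\rho)$. Since $G=G\Pi$, Lemma \ref{lem:window} yields
\[
\norm{G\,e^{itH_\theta}Qe^{-it'H_\theta}\psi_0}\le\eta .
\]
Duhamel's formula, applied first to the right exponential and then to the left one, now gives
\begin{equation}\label{eq:compare}
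\norm{e^{it\tH_\theta}Qe^{-it'\tH_\theta}\psi_0-e^{itH_\theta}Qe^{-it'H_\theta}\psi_0}\le\eta .
\end{equation}

Let $\chi_u=e^{-iu\tH_\theta}\psi_0$ and $|t|,|u|\le T$. Use \eqref{eq:compare} once with $Q=I$ to replace $\chi_u$ by $e^{-iuH_\theta}\psi_0$, and once more with $t'=t+u$. We get
\[
\norm{J_{y,\infty}(t)\chi_u-e^{it\tH_\theta}J_ye^{-it\tH_\theta}\chi_u}\le\epsilon\eta .
\]
By \eqref{eq:filter}, $\av{\psi_\theta|\psi_0}\,\psi_\theta$ is within $\eta$ of $\int_{-T}^Tw(u)e^{iuE_\theta}\chi_u\,du$. Hence
\[
\norm{J_{y,\infty}(t)\psi_\theta-e^{it(\tH_\theta-E_\theta)}J_y\psi_\theta}\le\epsilon\eta\qquad(|t|\le T).
\]
Integrate this against $W$ and against $w$. The region $|t|>T$ contributes $\epsilon\eta$ by \eqref{eq:filter}. So $K_{y,\infty}\psi_\theta$ and $D_{y,\infty}\psi_\theta$ are within $\epsilon\eta$ of the two vectors in Lemma \ref{lem:gap}, and $S$ is good. \qed

\section{Finite-range interactions}\label{app:finite}

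\subsection{Proof of Theorem \ref{thm:comb}}

\emph{The model.} Let $b$ be a large integer. The comb consists of the sites $(j,k)$ with $1\le j\le b^2$ and $0\le k<b$. Its root is $o=(1,0)$, and its spine is the row $k=0$. The parent $p(x)$ of $x=(j,k)$ is $(j,k-1)$ if $k\ge1$, and $(j-1,0)$ if $k=0$ and $j\ge2$. Let $\Gamma_x$ be the projector onto the event that no child of $x$ is flipped. With $\lambda=b^{-3}$ and $0\le u\le8\lambda$, define
\begin{align*}
H_0&=n_o+\sum_{x\ne o}\big[n_x(1-n_{p(x)})+n_{p(x)}\Gamma_x(1-\sX_x)\big],\\
V&=-\lambda\,\Gamma_o\sX_o-u\sum_xn_x .
\end{align*}
All terms of $H_0$ are nonnegative and annihilate $\kz$. In any other configuration, either the root is flipped or some flipped site has an unflipped parent. So the gap is at least $1$. We have $\norm V_{\kappa,1}\le Cb^{-3}$, and we take the least $b$ for which this bound is at most $\epsilon$.

Let $\mathcal T$ be the set of configurations whose flipped sites form a subtree containing $o$. Let $\omega_0\in\mathcal T$ be the one with only the root flipped. The span of $\kz$ and $\mathcal T$ is invariant under $H=H_0+V$, and we work in it. The compression of $H$ to $\mathcal T$ is
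\[
H_1=1+\mathcal L-u\sum_xn_x ,
\]
where $\mathcal L$ is the graph Laplacian for adding or removing a leaf. The state $\kz$ couples only to $\omega_0$, with amplitude $-\lambda$.

\emph{Tuning to resonance.} By the Perron--Frobenius theorem, $H$ has a simple positive ground state $\psi=a\kz+\psi^\perp$, continuous in $u$. Its energy $E\le0$ satisfies
\begin{equation}\label{eq:combeig}
Ea=-\lambda\,\psi^\perp(\omega_0),\qquad(H_1-E)\psi^\perp=\lambda a\,|\omega_0\rangle .
\end{equation}
At $u=0$ we have $H_1\ge1$, so $\norm{\psi^\perp}\le\lambda a$ and $a^2>1/2$.

At $u=8\lambda$, use as a trial state the uniform superposition of the trees with a full spine. It has $\av{\mathcal L}\le1$ and at least $b^3/2$ flipped sites on average. So $E\le-2$, and $a\le\lambda/2$. By continuity we can fix $u$ so that $a^2=1/2$.

Let $\phi>0$ be the normalized ground state of $H_1$, with energy $E_1\ge-7$. Taking the inner product of \eqref{eq:combeig} with $\phi$ gives
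\[
E_1-E\ge\delta:=\lambda\phi(\omega_0).
\]
By interlacing, every eigenvalue of $H$ other than $E$ is at least $E_1$. Therefore
\[
\av{\bm 0|e^{-i(H-E)t}|\bm 0}=\tfrac12+\sum_jp_je^{-i\nu_jt},\qquad p_j\ge0,\quad\sum_jp_j=\tfrac12,\quad\nu_j\ge\delta .
\]
The squared modulus has average at most $\frac12+\frac1{2\delta t_0}$ over $[0,t_0]$. So, starting from $\kz$, we have $\av{\tau_t(n_o)}\ge0.4$ at some $t\le5/\delta$.

A state with $\max_x\av{n_x}\le c\epsilon$ has an empty comb with probability at least $1-Cc$. For small $c$, its reduced state on the comb is close to $\kz$, so it decays by the same time.

\emph{The tunneling amplitude.} Since $u\ge0$, we have $e^{-tH_1}\ge e^{-t}e^{-t\mathcal L}$ entrywise. Using $\phi=e^{tE_1}e^{-tH_1}\phi$ and $\sum_\omega\phi(\omega)\ge1$, we get
\[
\phi(\omega_0)\ge e^{-8t}\min_{\omega\in\mathcal T}e^{-t\mathcal L}(\omega_0,\omega).
\]
The kernel $e^{-t\mathcal L}$ is that of a random walk with rate $1$ on each edge. Take $t=1+b^2$, and consider the following way of reaching $\omega$.

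During the first unit of time, the walk builds the spine of $\omega$ and makes no other move. Since all degrees are at most $2b^2+2$, this has probability at least $e^{-2b^2-2}/(b^2)!$.

During the remaining time, neither of the two clocks that could change the spine rings. This has probability at least $e^{-2b^2}$. The lengths of the teeth then perform independent walks on $\{0,\dots,b-1\}$. The Laplacian of this path has eigenvalues $4\sin^2(\pi k/2b)\ge4k^2/b^2$, and its normalized eigenvectors are bounded by $\sqrt{2/b}$. So, at time $b^2$, each tooth has its target length with probability at least
\[
\frac1b\Big(1-2\sum_{k\ge1}e^{-4k^2}\Big)\ge\frac1{2b}.
\]
Altogether $\delta\ge e^{-Cb^2\ln b}$. Since $b\le C\epsilon^{-1/3}$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:half}}

We take $\alpha=1$ and $E_0=0$. If $R\le\epsilon^{-1/d}$, Theorem \ref{thm:main} gives the claim. So assume $R>\epsilon^{-1/d}$. For small $\epsilon$ we then have $L'\ge\epsilon^{-1/d}$.

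\emph{Step 1: a preliminary rotation.} Run the construction of Appendix \ref{app:perturb} at the scale $\ell_0\approx C_1\ln(1/\epsilon)$, with $C_1$ a large constant. This scale satisfies \eqref{eq:scale}. Call the resulting circuit $U^{(0)}$. By \eqref{eq:decomp} and the estimates after it, the rotated Hamiltonian is, up to a constant,
\[
H'=H_0+\sum_xF_x,\qquad\norm{F_x}\le C\epsilon,\qquad\av{\bm 0|F_x|\bm 0}=0,\qquad\norm{F_x\kz}\le\epsilon^{d+2}.
\]
Here $F_x$ is supported in the ball $Y_x=B(x,(4m+1)\ell_0+r_0)$. These balls have at most $k=O(\ln^d(1/\epsilon))$ sites. In particular, $\norm{H'}_{\kappa',1}\le C$ for some constant $\kappa'>0$.

Let $H_\theta$ be the dephasing family of Appendix \ref{app:product}, built from $H'$. Choose $\ell\approx cL'$ with $2\rho\le R$ and $4m(\ell+\ell_0)\le L'$. Since $\ell\ge c\epsilon^{-1/d}$, the symbol $\eta$ now absorbs powers of $1/\epsilon$. We show that each ball $S=B(z,\rho)$ is good. As before, we work in the invariant subspace $\cH_S$. Let $N=\sum_xn_x$.

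\emph{Step 2: energy versus the number of flips.} First we show that $\pm H_0\le CN$. Write
\[
\big(H_{0,X}-\av{H_{0,X}}_{\bm 0}\big)\kz=\sum_{\emptyset\ne Z\subset X}|\phi_{X,Z}\rangle_Z\otimes\kz_{Z^{\rm c}},
\]
where every site of $Z$ is flipped in $\phi_{X,Z}$. Since $H_0\kz=0$, we have $\sum_X\phi_{X,Z}=0$ for each $Z$. So we may subtract $\av{H_{0,X}}_{\bm 0}+\sum_Z(|\phi_{X,Z}\rangle\langle\bm 0|_Z+\text{H.c.})$ from each term without changing $H_0$. Each new term annihilates $\kz$, and is therefore bounded above and below by $\pm C\norm{H_{0,X}}\sum_{x\in X}n_x$.

Next, $F_x$ is within $2\epsilon^{d+2}$ of $(1-P_{Y_x})F_x(1-P_{Y_x})$, which is bounded above and below by $\pm C\epsilon\sum_{y\in Y_x}n_y$. Only the $F_x$ that meet $S$ have nonzero expectation in $\cH_S$. There are at most $k|S|$ of them, and $k|S|\epsilon^{d+2}\le\epsilon$. Using also the metastability of $H_0$, we get, for unit vectors $\chi\in\cH_S$,
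\[
|\av{H'}_\chi|\le C\av N_\chi+2\epsilon,\qquad\av{H'}_\chi\ge1-C\epsilon k\av N_\chi-2\epsilon\quad\text{if }\chi\perp\kz .
\]
Conjugation by $Z_\xi$ preserves these inequalities, so they hold for $H_\theta$. Similarly, $\norm{H_\theta\kz}\le\epsilon$ for $\theta$ supported in $S$.

Let $N_0=c/(\epsilon k)$, and let $\tH$ be the compression of $H_\theta|_{\cH_S}$ to $N\le N_0$. Then $\norm\tH\le CN_0$, and $\tH\ge1/2$ on the orthogonal complement of $\kz$. So $\tH$ has a simple ground state $\psi=\psi_\theta$, with energy $E\le0$ and gap at least $1/2$. The component of $\psi$ orthogonal to $\kz$ has norm at most $2\epsilon$.

\emph{Step 3: removing the cutoff.} Let $\nu=\lfloor N_0/4k\rfloor$. The operators $H_\theta$ and $J=\partial_yH_\theta$ change $N$ by at most $k$. Hence polynomials of degree at most $\nu$ in $H_\theta$ and in $\tH$ agree on vectors with $N\le3k\nu$.

A rescaled Chebyshev polynomial $p$ of degree $\nu$ satisfies
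\[
p\ge1\ \text{ on }(-\infty,\tfrac14],\qquad|p|\le2e^{-c\nu/\sqrt{N_0}}\ \text{ on }[\tfrac12,CN_0].
\]
The last bound is $\eta$, because $\nu/\sqrt{N_0}\ge c\epsilon^{-1/2}k^{-3/2}\ge cL'$. Let $p_1=p/p(0)$ and $q(\omega)=(1-p_1(\omega))/\omega$. Define
\[
\psi'=\frac{p_1(\tH-E)\kz}{\av{\psi|\bm 0}},\qquad\zeta=\av{\psi|J|\psi'},\qquad\phi=(J-\zeta)\psi',\qquad\chi=q(\tH-E)\phi .
\]
The vectors $\psi',\phi,\chi$ have $N\le2k\nu$. Also $\av{\psi|\psi'}=1$, so $\phi$ and $\chi$ are orthogonal to $\psi$. Write $\approx$ for equality up to a vector of norm $\eta$. The bound on $p_1$ and first-order perturbation theory for $\tH$ give
\[
\psi'\approx\psi,\qquad J\psi\approx\phi+\zeta\psi,\qquad(H_\theta-E)\chi\approx\phi,\qquad\chi\approx-(1-P_\theta)\partial_y\psi .
\]
Since $H_\theta\psi'=\tH\psi'$ and $\norm{H_\theta|_{\cH_S}}\le C|S|$, we also have $(H_\theta-E)\psi\approx0$.

Let $\Pi'$ be the spectral projector of $H_\theta-E$ for $(-\infty,\frac14]$. Then
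\[
\norm{\Pi'\chi}\le\norm{p(H_\theta-E)\chi}=\norm{p(\tH-E)\chi}\le\eta,
\]
and the same holds for $\phi$. By \eqref{eq:filter}, $\hat w(H_\theta-E)$ therefore nearly annihilates both $\chi$ and $\phi$. Using $(H_\theta-E)\psi\approx0$ and the bounded first moments of $w$ and $W$, we conclude that
\begin{align*}
K_{y,\infty}\psi&\approx\hat W(H_\theta-E)\,\phi\approx i\big(1-\hat w(H_\theta-E)\big)\chi\approx-i(1-P_\theta)\partial_y\psi,\\
D_{y,\infty}\psi&\approx\hat w(H_\theta-E)(\phi+\zeta\psi)\approx\zeta\psi .
\end{align*}
This is \eqref{eq:good}.

Proposition \ref{prop:glue} now gives a dressing $U^{(1)}$ of $(H',\kz)$ with leakage $\eta$. We take $U=U^{(0)}U^{(1)}$, which has the stated range and leakage. Finally, \eqref{eq:gen}, \eqref{eq:cone} and Proposition \ref{prop:glue}(i) give
\[
\norm{n_xU\kz}\le\norm{[n_x,U^{(0)}]}+\norm{n_xU^{(1)}\kz}\le C\epsilon+2\epsilon+\eta\le C\epsilon .
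\]
\qed

\end{document}
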